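\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}

\def\T{\mathsf{T}}
\def\K{\mathsf{K}}
\def\C{\mathsf{C}}
\def\Y{\mathsf{Y}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\W{\mathcal{W}}
\def\Sph{\mathcal{S}}
\def\one{\mathbf{1}}
\def\sd{\operatorname{sd}}
\def\ind{\operatorname{ind}}
\def\sign{\operatorname{sign}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{MSlemma}{Multilabeled Sperner lemma}
\newtheorem*{Fanlemma}{Fan's lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Necessary and sufficient conditions for multilabeled Sperner and Fan lemmas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 55M20; Secondary 05E45, 91B32}

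\begin{abstract}
Given several Sperner labelings of a triangulation, each simplex carries a bipartite graph recording which labelings use which labels. We determine exactly which lists of matching and transportation problems are always solved, all at once, by the graph of a single simplex. The criterion contains both parts of the multilabeled Sperner lemma and both parts of the cake-cutting theorem of Meunier and Su, and it tells which losses of players and pieces an envy-free division can be made to withstand. We also prove their conjecture on the optimality of their bounds, give versions for Fan's lemma, and show that the classification of arbitrary multilabeled patterns is undecidable.
\end{abstract}

\keywords{Cake-cutting, Fan's lemma, Hall's theorem, labelings, Sperner's lemma}

\maketitle

\section{Introduction}

Sperner's lemma and Fan's lemma each assert that a suitably labeled triangulation contains a simplex with a prescribed pattern. In applications to fair division, every participant supplies her own labeling, and one simplex has to suit all of them. Statements of this multilabeled kind go back to Gale~\cite{Gale84} and Bapat~\cite{Bapat}, and were developed systematically by Meunier and Su~\cite{MS}. Their multilabeled Sperner lemma, whose first half is due to Babson~\cite{Babson} (see also~\cite{FHM}), prescribes either the number of labels used by each labeling or the number of labelings using each label.

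Their cake-cutting theorem strengthens the results of Stromquist~\cite{Stromquist}, Woodall~\cite{Woodall}, and Asada et al.~\cite{Asada} by producing divisions that withstand losses. With $m$ players and $n$ pieces, the cake can be cut so that an envy-free assignment survives the departure of any $\lceil m/n\rceil-1$ players if $m\geq n$, or the removal of any $\lceil n/m\rceil-1$ pieces if $m\leq n$. They conjectured that these numbers cannot be increased, and checked this for $\{m,n\}=\{2,4\}$.

Later work has relaxed the assumptions on the players. Sober\'on~\cite{Sob22} lets some of them reject a division, and Panina and \v{Z}ivaljevi\'c~\cite{PZ} let them prefer empty pieces when one player or one piece is lost. In these results, as in~\cite{MS}, one finds a single weighted bipartite graph with controlled marginals, and Hall's theorem then bounds the number of tolerable losses. In another direction, McGinnis~\cite{McG} and Sober\'on~\cite{Sob26a} find one assignment whose players form a basis of a matroid, or a facet of a more general selection structure.

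In this paper we allow an arbitrary list of situations, each specifying which players and which pieces are present, and with what weights. Our main result, Theorem~\ref{thm:main}, is a necessary and sufficient condition for one simplex, or one division, to handle the whole list regardless of the preferences. Here is its simplest consequence. Say that a division into $n$ pieces \emph{suits} a non-empty group of players if the pieces can be given to $n$ distinct members of the group, each of whom prefers the piece she gets.

\begin{cor}\label{cor:groups}
Let $\W$ be a family of groups of players, with no player belonging to all the groups. A division into $n$ connected pieces that suits every group of $\W$ exists for all preferences if and only if any $n$ or fewer groups of $\W$ have a player in common.
\end{cor}

Thus a host who knows only that one of the groups will turn up can cut the cake in advance, provided that the groups overlap enough. The groups may be an arbitrarily small fraction of all the players, and such cases cannot be obtained from one choice of marginals (Example~\ref{ex:proj}). In the language of voting theory, the condition says that the Nakamura number~\cite{Nakamura} of $\W$ exceeds $n$; this number also governs the existence of core points in spatial voting~\cite{Schofield}.

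When only the numbers of lost players and pieces are prescribed, we find the exact threshold for assignments of every size (Theorem~\ref{thm:uniform}). This settles the conjecture above.

\begin{cor}\label{cor:optimal}
The bounds $\lceil m/n\rceil-1$ and $\lceil n/m\rceil-1$ of Meunier and Su are optimal for all $m$ and $n$, even if the players compare pieces by means of measures with positive densities.
\end{cor}

Section~\ref{sec:sperner} contains the results on Sperner labelings and their applications, and Section~\ref{sec:fan} their counterparts for Fan labelings. In Section~\ref{sec:limits} we show that the valid multilabeled Sperner lemmas admit no effective classification once arbitrary patterns are allowed. Open questions are collected in Section~\ref{sec:open}. Statements of~\cite{MS} are numbered as in its arXiv version.

\section{An exact multilabeled Sperner lemma}\label{sec:sperner}

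\subsection{Results on multiple labelings and cake division}

Let $\Delta^{n-1}$ be the set of non-negative vectors of $\R^n$ with coordinate sum $1$, and let $\T$ be a triangulation of it. A map $\lambda\colon V(\T)\to[n]$ is a \emph{Sperner labeling} if, for every vertex $v$, the coordinate of $v$ with index $\lambda(v)$ is positive.

We call the elements of $[m]$ \emph{players} and those of $[n]$ \emph{labels} or \emph{pieces}, and regard the two sets as disjoint. A \emph{graph} is a subset of $[m]\times[n]$, viewed as a bipartite graph, and $N(\cdot)$ denotes the set of neighbors. Given labelings $\lambda_1,\ldots,\lambda_m$, the graph of a (non-empty) simplex $\sigma$ is
\[
G(\sigma)=\{(i,\lambda_i(v))\colon i\in[m],\ v\text{ a vertex of }\sigma\}.
\]
In this notation, \cite[Theorem 2.1]{MS} reads as follows.

\begin{MSlemma}
Let $k_1,\ldots,k_m$ and $\ell_1,\ldots,\ell_n$ be two lists of positive integers, each with sum $m+n-1$. For any $m$ Sperner labelings, there are simplices $\sigma$ and $\tau$ such that each player $i$ has degree at least $k_i$ in $G(\sigma)$ and each label $j$ has degree at least $\ell_j$ in $G(\tau)$.
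\end{MSlemma}

We use the cake-cutting model of~\cite{Su,MS}. A \emph{division} of $[0,1]$ into $n$ intervals is the vector $x\in\Delta^{n-1}$ of their lengths, from left to right. An \emph{instance} specifies, for every $x$, the graph $G(x)$ of pairs $(i,j)$ such that player $i$ prefers piece $j$. Each player must prefer some piece of positive length, and each set $\{x\colon (i,j)\in G(x)\}$ must be closed. Envy-free assignments are the matchings of $G(x)$.

A \emph{scenario} is a pair $(a,b)\in\R_{\geq0}^m\times\R_{\geq0}^n$. A \emph{plan} for it in a graph $G$ puts non-negative weights on the edges of $G$, with total at most $a_i$ at each player $i$ and at most $b_j$ at each label $j$. The plan \emph{saturates $a$} if equality holds at all players, and \emph{saturates $b$} if it holds at all labels. Fix two sets $\A$ and $\B$ of scenarios. A graph is \emph{good} if it has a plan saturating $a$ for each $(a,b)\in\A$ and a plan saturating $b$ for each $(a,b)\in\B$. Otherwise it is \emph{bad}. The plans for different scenarios need not be related.

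Write $a(I)=\sum_{i\in I}a_i$ and $b(J)=\sum_{j\in J}b_j$. For $I\subseteq[m]$ and $J\subseteq[n]$, call the pair $(I,J)$
\begin{itemize}
\item \emph{heavy} if $a(I)>b(J)$ for some $(a,b)\in\A$,
\item \emph{light} if $a(I)<b(J)$ for some $(a,b)\in\B$.
\end{itemize}
A \emph{decomposition} of $(I,J)$ is a list $(I_1,J_1),\ldots,(I_s,J_s)$, with $s\geq1$, in which the $I_t$ partition $I$ and the $J_t$ partition $J$. Empty parts are allowed.

\begin{thm}[Exact multilabeled Sperner lemma]\label{thm:main}
For any sets $\A$ and $\B$ of scenarios, the following are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{it:sperner} Every triangulation of $\Delta^{n-1}$ with $m$ Sperner labelings has a simplex $\sigma$ such that $G(\sigma)$ is good.
\item\label{it:cake} Every cake-cutting instance with $m$ players and $n$ pieces has a division $x$ such that $G(x)$ is good.
\item\label{it:cond} All three of the following hold:
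\begin{enumerate}[label=\textup{(\alph*)},ref=\textup{(\alph*)}]
\item\label{ca} no pair is both heavy and light;
\item\label{cb} $([m],[n])$ has no decomposition into light pairs;
\item\label{cc} $([m],[n])$ has no decomposition into heavy pairs.
\end{enumerate}
\end{enumerate}
\end{thm}

Condition~\ref{it:cond} is symmetric in players and labels, although \ref{it:sperner} is not. It clearly holds if $\A$ is empty and $\B$ consists of one point of $\Delta^{m-1}\times\Delta^{n-1}$. That case is the principle from which Meunier and Su derive all their Sperner-type results.

Our first specialization replaces the numbers $k_i$ and $\ell_j$ by arbitrary families of forbidden neighborhoods, imposed on both sides at once.

\begin{cor}\label{cor:complexes}
Let $\mathcal L_1,\ldots,\mathcal L_m\subseteq 2^{[n]}$ and $\mathcal R_1,\ldots,\mathcal R_n\subseteq 2^{[m]}$ be non-empty families closed under taking subsets. A simplex whose graph satisfies $N(i)\notin\mathcal L_i$ for all $i$ and $N(j)\notin\mathcal R_j$ for all $j$ exists for every choice of $\T$ and of $m$ Sperner labelings if and only if
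\begin{itemize}
\item there are no $i,j$ with $\{j\}\in\mathcal L_i$ and $\{i\}\in\mathcal R_j$,
\item there are no sets $R_j\in\mathcal R_j$ with $R_1\cup\cdots\cup R_n=[m]$, and
\item there are no sets $L_i\in\mathcal L_i$ with $L_1\cup\cdots\cup L_m=[n]$.
\end{itemize}
\end{cor}

Taking $\mathcal L_i=\{L\colon|L|<k_i\}$ and $\mathcal R_j=\{\emptyset\}$ gives the first half of the multilabeled Sperner lemma, and the symmetric choice gives the second. The corollary also shows that one cannot require $\sigma=\tau$ in that lemma when $m,n\geq2$.

For cake division, identify a pair of non-empty sets $W\subseteq[m]$ and $U\subseteq[n]$ with the scenario $(\one_W,\one_U)$ formed by their indicator vectors. It describes the situation in which only the players of $W$ and the pieces of $U$ remain.

\begin{thm}\label{thm:cake}
Let $\A$ and $\B$ be sets of such pairs. We ask for one division in which, for each $(W,U)\in\A$, the players of $W$ can receive distinct preferred pieces of $U$, and, for each $(W,U)\in\B$, the pieces of $U$ can be given to distinct players of $W$ who prefer them. Such a division exists in every instance if and only if the following hold, repetitions being allowed in the lists.
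\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{ci} $|W\setminus W'|+|U'\setminus U|\leq1$ for all $(W,U)\in\A$ and $(W',U')\in\B$.
\item\label{cii} If $(W_1,U_1),\ldots,(W_s,U_s)\in\B$ and the $U_t$ have distinct representatives, then
\[|W_1\cap\cdots\cap W_s|+s>|U_1\cup\cdots\cup U_s|.\]
\item\label{ciii} If $(W_1,U_1),\ldots,(W_s,U_s)\in\A$ and the $W_t$ have distinct representatives, then
\[|U_1\cap\cdots\cap U_s|+s>|W_1\cup\cdots\cup W_s|.\]
\end{enumerate}
\end{thm}

In particular, a division suiting all groups of a family $\W$ always exists if and only if
\begin{equation}\label{eq:W}
|W_1\cap\cdots\cap W_s|\geq n-s+1\quad\text{for all }s\in[n]\text{ and all }W_1,\ldots,W_s\in\W.
\end{equation}
Exchanging players and pieces in~\eqref{eq:W} gives the criterion for the removal of pieces. When $\W$ consists of all groups of size $m-r$, with $r\geq1$, condition~\eqref{eq:W} says that $nr<m$. This and its dual are the two parts of~\cite[Theorem 2.2]{MS}.

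\begin{example}\label{ex:proj}
Let $n\geq2$. Take as players the points of the $n$-dimensional projective space over a field with $q$ elements, and as groups its hyperplanes. Any $n$ hyperplanes meet, so by Corollary~\ref{cor:groups} one division into $n$ pieces suits all of them. Yet each contains less than a fraction $1/q$ of the players.

No single point $(a,b)\in\Delta^{m-1}\times\Delta^{n-1}$ yields this conclusion. By averaging, some hyperplane $W$ has $a(W)<1/2$, and some piece has $b_j\leq1/2$. Hence there is a plan saturating $a$ and $b$ that uses no edge between $W$ and $j$.
\end{example}

For uniform losses we can also treat assignments that saturate neither side.

\begin{thm}\label{thm:uniform}
Let $\alpha,\beta\geq0$ and $1\leq r\leq\min(m-\alpha,n-\beta)$ be integers. We ask for a division in which, after any $\alpha$ players and any $\beta$ pieces are removed, an envy-free assignment of $r$ pieces to $r$ players remains. Such a division exists in every instance if and only if
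\begin{equation}\label{eq:uniform}
\frac{\alpha}{m}+\frac{\beta}{n}+\frac{r-1}{\min(m,n)}<1.
\end{equation}
If \eqref{eq:uniform} fails, there is no such division when each player $i$ prefers the pieces of largest measure for the density $e^{it}$, $t\in[0,1]$.
\end{thm}

Corollary~\ref{cor:optimal} consists of the cases $(\beta,r)=(0,n)$ and $(\alpha,r)=(0,m)$, where \eqref{eq:uniform} becomes $\alpha<m/n$ and $\beta<n/m$, respectively.

\subsection{Other applications}

In the rental-harmony problem~\cite{Su}, a point $x\in\Delta^{n-1}$ divides a rent among $n$ rooms. Each of $m$ roommates prefers at least one room, prefers every room that is free of charge, and has closed preferences.

\begin{cor}\label{cor:rent}
If condition~\ref{it:cond} of Theorem~\ref{thm:main} holds, then some division of the rent has a good preference graph.
\end{cor}

We can also let players abstain. A \emph{partial} Sperner labeling is defined on some of the vertices only, and obeys Sperner's condition there. The graph $G(\sigma)$ is then formed from the values that are defined.

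\begin{prop}\label{prop:partial}
Let $\A=\emptyset$, let $\lambda_1,\ldots,\lambda_m$ be partial Sperner labelings, and let $H(v)$ be the set of $i$ for which $\lambda_i(v)$ is defined. If none of the pairs $(H(v),[n])$ has a decomposition into light pairs, then some simplex has a good graph.
\end{prop}

For example, suppose that at every division at least $h\geq n$ players prefer a piece of positive length, and that any $r=\lceil h/n\rceil-1$ players may leave. A light pair has $J\neq\emptyset$ and $|I|\leq|J|+r-1$, so a decomposition into light pairs covers at most $\max(n-1,nr)<h$ players. Passing to the limit, we recover Sober\'on's extension~\cite{Sob22} of the theorem of Meunier and Su. The proposition extends it to arbitrary lists of scenarios.

\subsection{Proofs}

\subsubsection{Preliminaries}

We use two classical facts. The first is the weighted form of Hall's theorem~\cite{Gale57}: a graph has a plan saturating $b$ if and only if $a(N(J))\geq b(J)$ for all $J\subseteq[n]$, and symmetrically for $a$. For indicator vectors, these are also the conditions for the corresponding matchings to exist. The second is the following; see~\cite{DPS} and~\cite[Lemma 2.6]{MS}.

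\begin{lemma}\label{lem:surj}
A continuous map of $\Delta^{n-1}$ to itself that sends every face into itself is surjective.
\end{lemma}

We shall apply this lemma to a map built from the minimal obstructions to Hall's condition. Minimal obstructions are familiar from the auction of Demange, Gale, and Sotomayor~\cite{DGS}, and Hall obstructions are turned into a topological map, for a different problem, in~\cite{Dupre}. As in the proofs of Fan-type lemmas by Alishahi~\cite{Alishahi} and in~\cite{MS}, we work on the barycentric subdivision $\sd(\T)$, whose simplices are the chains of simplices of $\T$.

Note that a light pair $(I,J)$ stays light if $I$ shrinks or $J$ grows, and a heavy pair stays heavy if $I$ grows or $J$ shrinks.

Fix a graph $G$. A set $I$ of players is \emph{deficient} if $(I,N(I))$ is heavy, and a set $J$ of labels is \emph{deficient} if $(N(J),J)$ is light. The empty set is never deficient, and by Hall's theorem $G$ is bad if and only if it has a deficient set. An inclusion-minimal deficient set is \emph{critical}. Let $X(G)$ be the union of the critical sets of players, and $Y(G)$ the union of the critical sets of labels. The next two lemmas remain true, with the same proofs, if players are exchanged with labels and light with heavy.

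\begin{lemma}\label{lem:subtract}
Let $C$ be a critical set of labels. If $\emptyset\neq J\subseteq C$ and $I\subseteq N(C)\setminus N(C\setminus J)$, then $(I,J)$ is light.
\end{lemma}

\begin{proof}
Choose $(a,b)\in\B$ with $a(N(C))<b(C)$. By minimality, $a(N(C\setminus J))\geq b(C\setminus J)$. Subtracting gives $a(I)<b(J)$.
\end{proof}

\begin{lemma}\label{lem:decomp}
If $Y=Y(G)$ is non-empty, then $(N(Y),[n])$ has a decomposition into light pairs.
\end{lemma}

\begin{proof}
Write $Y$ as a union of critical sets $C_1,\ldots,C_s$ such that no $C_t$ is contained in $D_t=C_1\cup\cdots\cup C_{t-1}$. Put $J_t=C_t\setminus D_t$ and $I_t=N(C_t)\setminus N(D_t)$. These pairs decompose $(N(Y),Y)$. As $C_t\setminus J_t\subseteq D_t$, each of them is light by Lemma~\ref{lem:subtract}. Finally, add $[n]\setminus Y$ to $J_1$.
\end{proof}

\begin{lemma}\label{lem:noedge}
If \ref{ca} holds, then no edge of $G$ joins $X(G)$ to $Y(G)$.
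\end{lemma}

\begin{proof}
Suppose that an edge joins critical sets $C'\subseteq[m]$ and $C\subseteq[n]$. Then $I=C'\cap N(C)$ and $J=C\cap N(C')$ are non-empty. A player of $I$ has a neighbor in $C$, and all her neighbors in $C$ lie in $J$. So $(I,J)$ is light by Lemma~\ref{lem:subtract}. By symmetry it is heavy as well, contrary to~\ref{ca}.
\end{proof}

The following lemma is the heart of the proof. Call a graph \emph{full} if every player has a neighbor.

\begin{lemma}\label{lem:key}
Assume \ref{ca}, \ref{cb}, and \ref{cc}. To each full bad graph $G$ one can assign a non-empty set $Z(G)$ of non-isolated labels of $G$ so that the following holds. For every chain $G_0\subseteq\cdots\subseteq G_r$ of full bad graphs and all $\theta_0,\ldots,\theta_r>0$, the coordinates of $\sum_k\theta_k\one_{Z(G_k)}$ are not all equal.
\end{lemma}

\begin{proof}
Write $X=X(G)$ and $Y=Y(G)$, and define
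\[
Z(G)=\begin{cases}N(X)&\text{if }X\neq\emptyset,\\ N\big([m]\setminus N(Y)\big)&\text{if }X=\emptyset.\end{cases}
\]
We claim that $Z(G)$ is non-empty, different from $[n]$, and disjoint from $Y$. In the first case it is non-empty because $G$ is full, different from $[n]$ by \ref{cc} and the symmetric form of Lemma~\ref{lem:decomp}, and disjoint from $Y$ by Lemma~\ref{lem:noedge}. In the second case $Y\neq\emptyset$, since $G$ is bad. Then $N(Y)\neq[m]$ by \ref{cb} and Lemma~\ref{lem:decomp}, so $Z(G)$ is non-empty. It is disjoint from $Y$ by definition, and hence different from $[n]$.

Now consider a chain, and put $z=\sum_k\theta_k\one_{Z(G_k)}$. A set that is deficient in $G_k$ is deficient in $G_{k-1}$, and so it contains a critical set of $G_{k-1}$. Starting from a critical set $C_r$ of $G_r$, we therefore obtain sets $\emptyset\neq C_0\subseteq\cdots\subseteq C_r$ with $C_k$ critical in $G_k$.

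Suppose first that these are sets of players. Take $i\in C_0$ and a neighbor $j$ of $i$ in $G_0$. Then $i\in X(G_k)$, and thus $j\in Z(G_k)$, for every $k$. So $z_j=\sum_k\theta_k$, while $z$ is smaller at any label outside $Z(G_0)$.

Suppose instead that they are sets of labels, and take $j\in C_0$. Then $j\in Y(G_k)$, and thus $j\notin Z(G_k)$, for every $k$. So $z_j=0$, while $z$ is positive on $Z(G_0)$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof that \ref{it:cond} implies \ref{it:sperner}]
Suppose that all the graphs $G(\sigma)$ are bad. They are full, so Lemma~\ref{lem:key} applies. Define $f\colon\Delta^{n-1}\to\Delta^{n-1}$ by sending the barycenter of $\sigma$ to $\one_{Z(G(\sigma))}/|Z(G(\sigma))|$ and extending affinely over the simplices of $\sd(\T)$. The labels in $Z(G(\sigma))$ are used on $\sigma$. By Sperner's condition, $f$ therefore sends every face into itself.

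By Lemma~\ref{lem:surj}, $f(x)=(1/n,\ldots,1/n)$ for some $x$. Let $\sigma_0\subset\cdots\subset\sigma_r$ be the simplex of $\sd(\T)$ that has $x$ in its relative interior. Then $G(\sigma_0)\subseteq\cdots\subseteq G(\sigma_r)$, and $f(x)$ is a combination of the vectors $\one_{Z(G(\sigma_k))}$ with positive coefficients. This contradicts Lemma~\ref{lem:key}.
\end{proof}

\begin{proof}[Proof that \ref{it:sperner} implies \ref{it:cake}]
This is the usual limit argument~\cite{Su}. Take triangulations with mesh tending to $0$, and let $\lambda_i(v)$ be a piece of positive length that player $i$ prefers at $v$. Each triangulation has a simplex with a good graph. Along a subsequence, these graphs are all equal to one graph $G$ and the simplices converge to a point $x$. By closedness $G\subseteq G(x)$, so $G(x)$ is good.
\end{proof}

\begin{proof}[Proof that \ref{it:cake} implies \ref{it:cond}]
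With a decomposition $(I_1,J_1),\ldots,(I_s,J_s)$ of $([m],[n])$ we associate the following instance. A player of $I_t$ gives piece $j$ the value $2x_j$ if $j\in J_t$ and the value $x_j$ otherwise, and she prefers the pieces of largest value.

Fix $x$, and let $M_t=\max\{x_j\colon j\in J_t\}$, with $M_t=0$ if $J_t$ is empty. If a player of $I_t$ prefers a piece $j\in J_{t'}$ with $t'\neq t$, then $x_j>0$ and $x_j\geq2M_t$, so that $M_{t'}>M_t$. Consequently, in $G(x)$,
\[
N(J_t)\subseteq I_t\ \text{ if $M_t$ is smallest},\qquad N(I_t)\subseteq J_t\ \text{ if $M_t$ is largest}.
\]
So $G(x)$ is bad if a pair with smallest $M_t$ is light, or if a pair with largest $M_t$ is heavy.

If \ref{cb} or \ref{cc} fails, the offending decomposition thus gives an instance in which every $G(x)$ is bad. If $(I,J)$ violates \ref{ca}, use the decomposition $(I,J)$, $([m]\setminus I,[n]\setminus J)$. At every $x$, the number $M_1$ is smallest or largest, and again $G(x)$ is bad.
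\end{proof}

\subsubsection{Proofs of Corollary~\ref{cor:complexes}, Theorem~\ref{thm:cake}, and Corollary~\ref{cor:groups}}

\begin{proof}[Proof of Corollary~\ref{cor:complexes}]
Let $\A$ consist of the scenarios $(\one_{\{i\}},\one_{[n]\setminus L})$ with $L\in\mathcal L_i$, and $\B$ of the scenarios $(\one_{[m]\setminus R},\one_{\{j\}})$ with $R\in\mathcal R_j$. The good graphs are then the required ones. A pair $(I,J)$ is heavy exactly when $J\in\mathcal L_i$ for some $i\in I$, and light exactly when $I\in\mathcal R_j$ for some $j\in J$. As the families are closed under taking subsets, \ref{ca}, \ref{cb}, and \ref{cc} become the three stated conditions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cake}]
We check that \ref{ca}, \ref{cb}, \ref{cc} are equivalent to \ref{ci}, \ref{cii}, \ref{ciii}, respectively.

Suppose that $(I,J)$ is heavy because of $(W,U)\in\A$ and light because of $(W',U')\in\B$. Adding $|I\cap W|\geq|J\cap U|+1$ and $|J\cap U'|\geq|I\cap W'|+1$ gives $|W\setminus W'|+|U'\setminus U|\geq2$. Conversely, if this inequality holds, we can form $(I,J)$ in at least one of three ways: from one element of $W\setminus W'$ and one of $U'\setminus U$; from two elements of $W\setminus W'$ and one of $U'$; or from one element of $W$ and two of $U'\setminus U$. In each case the pair is both heavy and light.

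Next, take a decomposition of $([m],[n])$ with $|I_t\cap W_t|<|J_t\cap U_t|$ and $(W_t,U_t)\in\B$ for all $t$. The sets $J_t\cap U_t$ are non-empty and disjoint, so the $U_t$ have distinct representatives. Moreover,
\[
\Big|\bigcap_tW_t\Big|\leq\sum_t|I_t\cap W_t|\leq\sum_t\big(|J_t\cap U_t|-1\big)\leq\Big|\bigcup_tU_t\Big|-s,
\]
and \ref{cii} fails. Conversely, take a list violating \ref{cii}. Partition $[n]$ into sets $J_t$ so that $J_t$ contains the representative of $U_t$, and each element of $\bigcup_tU_t$ lies in some $J_t\cap U_t$. The players of $\bigcap_tW_t$ can then be distributed among sets $I_t$ with at most $|J_t\cap U_t|-1$ of them in $I_t$. Put every other player $i$ in a set $I_t$ with $i\notin W_t$. All the pairs $(I_t,J_t)$ are light, so \ref{cb} fails. The last equivalence is symmetric.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:groups}]
With $\A=\emptyset$ and $\B=\{(W,[n])\colon W\in\W\}$, Theorem~\ref{thm:cake} gives the criterion~\eqref{eq:W}, which implies that any $n$ groups meet. Conversely, suppose that $s$ groups have at most $n-s$ common players. For each of these players, add a group that omits her. We obtain at most $n$ groups with no common player.
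\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:uniform}}

Sufficiency needs only the uniform marginals used in~\cite{MS}. Some $G(x)$ has a plan with total $1/m$ at each player and $1/n$ at each piece. If no matching of size $r$ survived some removal, K\H{o}nig's theorem would cover all edges of $G(x)$ with $\alpha$ players, $\beta$ pieces, and at most $r-1$ further vertices. Since the plan has total weight $1$, this contradicts~\eqref{eq:uniform}.

For necessity, let $\mu_i$ be the measure with density $e^{it}$, and fix a division with pieces $P_1,\ldots,P_n$. Suppose that $i<i'$, that $i$ prefers $P_j$, and that $i'$ prefers $P_{j'}$ with $j'<j$. Both pieces have positive length. If $c$ is the right endpoint of $P_{j'}$, then
\[
\mu_{i'}(P_j)>e^{(i'-i)c}\mu_i(P_j)\geq e^{(i'-i)c}\mu_i(P_{j'})>\mu_{i'}(P_{j'}),
\]
which is impossible. Hence, with $c_0=1$ and $c_i=\max N(i)$, we have $c_0\leq\cdots\leq c_m\leq n$ and $N(i)\subseteq[c_{i-1},c_i]$. The numbers $d_i=c_i-c_{i-1}$ sum to at most $n-1$. A run of consecutive players has at most $1+\sum d_i$ neighbors, the sum being taken over the run.

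Let $s\in[m]$. Consider the $m$ cyclic intervals of $s$ players, one starting at each player. Every player lies in $s$ of them, and $s-1$ of them wrap around and consist of two runs. The sizes of their neighborhoods therefore add up to at most
\[
s(n-1)+m+(s-1)=sn+m-1.
\]
So some set $I$ of $s$ players has $|N(I)|\leq\lfloor(sn+m-1)/m\rfloor=\lceil sn/m\rceil$.

Now assume that \eqref{eq:uniform} fails. Put $(\alpha',\beta')=(\alpha+r-1,\beta)$ if $m\leq n$, and $(\alpha',\beta')=(\alpha,\beta+r-1)$ otherwise. Then $s=m-\alpha'$ is positive and $\beta'\geq sn/m$, so $|N(I)|\leq\beta'$. The $\alpha'$ players outside $I$ and the pieces of $N(I)$ cover all the edges. Remove $\alpha$ of these players and $\beta$ pieces, taking as many of the pieces as possible from $N(I)$. At most $r-1$ vertices of the cover remain, so no matching of size $r$ does.\qed

\subsubsection{Proofs of Corollary~\ref{cor:rent} and Proposition~\ref{prop:partial}}

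\begin{proof}[Proof of Corollary~\ref{cor:rent}]
We use a standard relabeling; see~\cite{FHM,Sob22}. At an interior vertex, let each roommate choose any preferred room. At a boundary vertex, let her choose a free room $j$ such that room $j+1$ (modulo $n$) is not free. Adding $1$ modulo $n$ to all the choices produces Sperner labelings. Condition~\ref{it:cond} is unaffected if the same shift is applied to all scenarios. So Theorem~\ref{thm:main} applies, and we pass to the limit as before.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:partial}]
Suppose that every $G(\sigma)$ is bad. Since $\A=\emptyset$, we have $X(G(\sigma))=\emptyset$, and $Y=Y(G(\sigma))$ is non-empty. Let $v$ be a vertex of $\sigma$. If $H(v)\subseteq N(Y)$, then intersecting the decomposition of Lemma~\ref{lem:decomp} with $H(v)$ contradicts the hypothesis. So some non-isolated player lies outside $N(Y)$, and $Z(G(\sigma))=N([m]\setminus N(Y))$ is non-empty. The last paragraph of the proof of Lemma~\ref{lem:key}, and the proof that \ref{it:cond} implies \ref{it:sperner}, now apply unchanged.
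\end{proof}

\section{Exact multilabeled Fan lemmas}\label{sec:fan}

\subsection{Fan labelings and the $\Z_2$-index}

Let $\K$ be a finite simplicial complex with a free $\Z_2$-action $v\mapsto-v$. Its \emph{index} $\ind(\K)$ is the least $d$ for which there is an equivariant continuous map from $\K$ to the sphere $\Sph^d$. A \emph{Fan labeling} gives the vertices non-zero integer labels so that $\lambda(-v)=-\lambda(v)$ and adjacent vertices never have opposite labels. A set of labels is \emph{alternating} if their absolute values are distinct and their signs alternate in order of absolute value. We need Fan's lemma~\cite{Fan} in the following form~\cite[Proposition 1]{AHM}.

\begin{Fanlemma}
For every Fan labeling of $\K$, some simplex has $\ind(\K)+1$ vertices with alternating labels.
\end{Fanlemma}

Call Fan labelings $\lambda_1,\ldots,\lambda_m$ \emph{strongly compatible} if no two opposite labels occur on the same simplex, whether in the same labeling or in different ones.

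\subsection{Prescribed signs}

When $m=n$ and a single perfect matching is sought, the next theorem is~\cite[Proposition 3.6]{MS}; see~\cite{FW23} for a covering version of that case.

\begin{thm}\label{thm:fan}
The conditions of Theorem~\ref{thm:main} are also equivalent to the following. For every $\K$ of index $n-1$, every $m$ strongly compatible Fan labelings of $\K$ with labels in $\{\pm1,\ldots,\pm n\}$, and every $\varepsilon\in\{-1,+1\}^n$, there is a simplex $\sigma$ for which the graph
\[\{(i,j)\colon\lambda_i\text{ takes the value }\varepsilon_jj\text{ on }\sigma\}\]
is good.
\end{thm}

\begin{proof}
Assume \ref{it:cond}. After exchanging the labels $j$ and $-j$ where necessary, we may suppose that all $\varepsilon_j=+1$. Suppose that no simplex has a good graph. Define $g(\sigma)\in\R^n$ as follows.
\begin{itemize}
\item If all labels on $\sigma$ are positive, then $G(\sigma)$ is full and bad, and $g(\sigma)=\one_{Z(G(\sigma))}$.
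\item If all labels on $\sigma$ are negative, then $g(\sigma)=-g(-\sigma)$.
\item Otherwise, $g(\sigma)_j$ is $1$, $-1$, or $0$ according as $j$, $-j$, or neither occurs on $\sigma$.
\end{itemize}
In all cases, $g(\sigma)_j>0$ only if $j$ occurs on $\sigma$, and $g(\sigma)_j<0$ only if $-j$ does. Extending $g$ affinely over $\sd(\K)$ gives an equivariant map to $\R^n$.

Take a point in the relative interior of a simplex $\sigma_0\subset\cdots\subset\sigma_r$ of $\sd(\K)$. If labels of both signs occur on $\sigma_r$, then the image of the point has a positive and a negative coordinate, because strong compatibility prevents cancellation. Otherwise, Lemma~\ref{lem:key} applies to the chain or to its opposite. In either case the coordinates of the image are not all equal. Projecting along the vector $(1,\ldots,1)$ and normalizing, we get an equivariant map from $\K$ to $\Sph^{n-2}$, a contradiction.

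For the converse we use a known passage from Sperner to Fan labelings; see~\cite{NS}. Reflect $\T$ in the coordinate hyperplanes to triangulate the boundary of the cross-polytope, which has index $n-1$ by the Borsuk--Ulam theorem. Write $|v|$ for the vector of absolute values of the coordinates of $v$. In the $i$-th labeling, give $v$ the label $\sign(v_j)\,j$, where $j=\lambda_i(|v|)$. These are strongly compatible Fan labelings, since each simplex lies in a closed orthant. The graph of a simplex $\sigma$ in the statement is contained in $G(|\sigma|)$, so \ref{it:sperner} follows.
\end{proof}

\subsection{Arbitrarily many labels}

On spheres, condition~\eqref{eq:W} also governs alternating patterns when the number of labels is unrestricted. The case of a single group follows from the colorful theorems of Frick and Wellner~\cite{FW25} and Sober\'on~\cite{Sob26b}, with points on the moment curve. The latter paper also constructs equivariant maps into joins, as we do below; here the join has to shrink as more groups come into play.

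\begin{thm}\label{thm:alternating}
A family $\W$ of subsets of $[m]$ satisfies~\eqref{eq:W} if and only if the following holds. For any $m$ strongly compatible Fan labelings of a centrally symmetric triangulation $\T$ of $\Sph^{n-1}$, there is a simplex $\sigma$ such that, for every $W\in\W$, some $n$ alternating labels are taken on $\sigma$ by $n$ distinct labelings with indices in $W$, one label each.
\end{thm}

\begin{proof}
For necessity, use the reflected labelings of the previous proof. There, $n$ alternating labels have the absolute values $1,\ldots,n$, so they give a matching of $[n]$ into $W$ in $G(|\sigma|)$. Theorems~\ref{thm:main} and~\ref{thm:cake} then give~\eqref{eq:W}.

Now assume~\eqref{eq:W}, and suppose that each simplex $\sigma$ fails for some $W(\sigma)\in\W$. We may take $W(-\sigma)=W(\sigma)$. For a simplex $c=\{\sigma_0\subset\cdots\subset\sigma_r\}$ of $\sd(\T)$, let $\C(c)$ be the join of the discrete sets
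\[
\{(i,\lambda_i(v))\colon v\text{ a vertex of }\sigma_0\},\qquad i\in W(\sigma_0)\cap\cdots\cap W(\sigma_r).
\]
By~\eqref{eq:W} it has at least $n-r$ non-empty factors, so it is $(n-r-2)$-connected. Also, $c\subseteq c'$ implies $\C(c')\subseteq\C(c)$. The union $\C$ of these complexes has the free $\Z_2$-action $(i,\ell)\mapsto(i,-\ell)$, and $(i,\ell)\mapsto\ell$ is a Fan labeling of it by strong compatibility.

We construct an equivariant map from $\sd(\sd(\T))$ to $\C$ that sends each simplex $c_0\subset\cdots\subset c_d$ into $\C(c_0)$. We proceed by induction on $d$, treating one simplex in each orbit and extending by symmetry. The boundary of the simplex is already mapped into $\C(c_0)$. If $r=\dim c_0$, then $d\leq n-1-r$, so the connectivity of $\C(c_0)$ allows us to extend the map.

By the Borsuk--Ulam theorem, $\ind(\C)\geq n-1$. Fan's lemma gives a simplex of $\C$ with $n$ alternating labels. It lies in some $\C(c)$, and this contradicts the choice of $W(\sigma_0)$ for the smallest member $\sigma_0$ of $c$.
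\end{proof}

\begin{remark}
One cannot require the $n$ labels to be taken at distinct vertices. Let $v_0,\ldots,v_5$ be the vertices of a hexagon, with $-v_k=v_{k+3}$ (indices modulo $6$), and let $\bar k\in\{0,1,2\}$ be the residue of $k$ modulo $3$. The Fan labelings
\[
\lambda_1(v_k)=(-1)^k(1+\bar k),\qquad\lambda_2(v_k)=(-1)^{k+1}(4+\bar k)
\]
are strongly compatible, but $\lambda_1(u)$ and $\lambda_2(v)$ have the same sign whenever $u$ and $v$ are adjacent. This also shows that the balancedness assumption cannot be dropped from~\cite[Theorem 4.1]{MS}, a question left open there.
\end{remark}

\section{Arbitrary patterns}\label{sec:limits}

It is natural to seek an analogue of Theorem~\ref{thm:main} for every property of graphs that is preserved by adding edges. Such a property amounts to meeting each of finitely many sets $Q\subseteq[m]\times[n]$, namely the complements of the graphs that lack it.

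In Theorem~\ref{thm:main} these sets are rectangles: $([m]\setminus I)\times J$ for a light pair, and $I\times([n]\setminus J)$ for a heavy one. Each of the three obstructions is a subfamily of rectangles whose sides in one factor are pairwise disjoint, and whose sides in the other factor have no common element. For general rectangles there are further obstructions.

\begin{example}\label{ex:rect}
Let $m=n=4$. The rectangles
\[
\{1,4\}\times\{2,3\},\qquad\{2,4\}\times\{1,3\},\qquad\{3,4\}\times\{1,2\},\qquad\{1,2,3\}\times\{4\}
\]
have no subfamily of that kind. Consider the instance associated with the decomposition $(\{t\},\{t\})_{t\in[4]}$ in the proof of Theorem~\ref{thm:main}. If player $i$ prefers a piece $j\neq i$, then $j$ is a longest piece and $x_j>x_i$. If $G(x)$ meets the last rectangle, then piece $4$ is longest, and player $4$ prefers no other. To meet the first three as well, each of $x_1,x_2,x_3$ would have to be smaller than another one of them. So no $G(x)$ meets all four.
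\end{example}

For unrestricted sets $Q$, no effective criterion exists, even in the plane.

\begin{thm}\label{thm:undecidable}
No algorithm decides, given $m$ and a list of subsets of $[m]\times[3]$, whether every triangulation of $\Delta^2$ with $m$ Sperner labelings has a simplex whose graph meets all sets of the list.
\end{thm}

\begin{proof}
By the Novikov--Boone theorem (see~\cite[Chapter 12]{Rotman}), it is undecidable whether a closed edge path $\gamma$ in a finite simplicial complex $\Y$ is null-homotopic. After attaching a mapping cylinder along the path and subdividing barycentrically, we may assume that $\gamma$ is an induced cycle, and that pairwise adjacent vertices of $\Y$ always span a simplex.

Choose three vertices $y_1,y_2,y_3$ of $\gamma$, cutting it into three arcs. Put $S(y_j)=\{j\}$, put $S(y)=\{j,k\}$ for the inner vertices of the arc between $y_j$ and $y_k$, and put $S(y)=[3]$ for the vertices outside $\gamma$. We create players, each carrying one or two \emph{marks} $(y,j)$ with $j\in S(y)$.
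\begin{itemize}
\item For each vertex $y$ and each $j\in S(y)$, there is a player with the single mark $(y,j)$.
\item For each two distinct non-adjacent vertices $y,y'$, we choose distinct $j\in S(y)$ and $j'\in S(y')$, and there is a player with the marks $(y,j)$ and $(y',j')$.
\end{itemize}
Let $Q_y$ be the set of pairs $(i,k)$ such that $i$ has a mark $(y,j)$ with $j\neq k$. Thus $G(\sigma)$ misses $Q_y$ exactly when each player marked $(y,j)$ uses only the label $j$ on $\sigma$. It suffices to show that $\gamma$ is null-homotopic if and only if there is a triangulation with Sperner labelings in which every $G(\sigma)$ misses some $Q_y$.

Given such labelings, choose for each $\sigma$ a vertex $\varphi(\sigma)$ such that $G(\sigma)$ misses $Q_{\varphi(\sigma)}$. For a chain $\sigma_0\subset\cdots\subset\sigma_r$, the graph $G(\sigma_0)$ misses all the $Q_{\varphi(\sigma_k)}$. Because of the players with two marks, the vertices $\varphi(\sigma_k)$ are pairwise equal or adjacent. So $\varphi$ is a simplicial map from $\sd(\T)$ to $\Y$. Because of the players with one mark, every label of $S(\varphi(\sigma))$ occurs on $\sigma$. By Sperner's condition, $\varphi$ sends the $j$-th corner of $\Delta^2$ to $y_j$ and each side into the corresponding arc. Hence $\gamma$ is null-homotopic.

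Conversely, if $\gamma$ is null-homotopic, simplicial approximation gives a triangulation $\T$ of $\Delta^2$ and a simplicial map $\varphi\colon\T\to\Y$ with this boundary behavior. We label the vertices $\sigma$ of $\sd(\T)$. If player $i$ has a mark $(y,j)$ with $y\in\varphi(\sigma)$, put $\lambda_i(\sigma)=j$. She has at most one such mark, since $\varphi(\sigma)$ is a simplex, and Sperner's condition holds because $j\in S(y)$. If she has none, choose any label allowed by Sperner's condition. The graph of a chain with smallest member $\sigma_0$ then misses $Q_y$ for every $y\in\varphi(\sigma_0)$.
\end{proof}

\section{Open questions}\label{sec:open}

Between Theorems~\ref{thm:main} and~\ref{thm:undecidable} lies the case of plans of a prescribed total weight that saturate neither side. By the max-flow min-cut theorem, this is the case of arbitrary lists of rectangles. Theorem~\ref{thm:uniform} settles it for uniform losses, and Example~\ref{ex:rect} shows that the criterion must change in general. We do not know whether this case is decidable.

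The instances that prove necessity in Theorem~\ref{thm:main} favor pieces according to their position, and do not come from measures. For uniform losses, measures are just as hard to satisfy. It would be interesting to know for which other lists of scenarios this is so.

Finally, our proof of Theorem~\ref{thm:alternating} uses the dimension of the sphere. Does the theorem hold for every free $\Z_2$-complex of index $n-1$?

\end{document}
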